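# Deformation quantization of nonlinear dissipative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize smooth systems of ODEs of polynomial growth on $\mathbb R^{2n}$, using a Weyl–Moyal star-product that may be stationary or not. The quantum evolution is completely positive and trace preserving. For every value of $\hbar$, the Wigner function obeys exactly the forward equation of a classical Markov process whose mean velocity is the given vector field. For linear systems the process can be taken deterministic, and one recovers the quantization of Kupriyanov, Lyakhovich and Sharapov. For nonlinear systems noise is unavoidable. When the nonlinearity is bounded, we find the least noise up to a dimensional constant: as $\hbar\to0$, it is $\hbar$ times the Besov seminorm $\dot B^1_{\infty,1}$ of the nonlinearity. We also show that the Wigner functions of a dissipative system concentrate on its global attractor, whatever its geometry. The damped pendulum and polynomial systems serve as examples.

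## 1. Introduction

A dissipative flow contracts phase-space volume, so it cannot preserve the canonical commutation relations. Kupriyanov, Lyakhovich and Sharapov [1] removed this obstacle for linear systems by letting the Poisson tensor, and with it the Weyl–Moyal product, depend on time. Their quantization has two notable properties. The Wigner function follows the classical evolution exactly, and it converges to a $\delta$-function when the classical attractor is a point. In this paper we extend both properties to nonlinear systems and determine what the extension costs.

The direct generalizations meet serious difficulties. One can transport the symplectic form along the nonlinear flow, as in the first-order formalism of Gitman and Kupriyanov [2]. The resulting bracket depends on the phase-space point, and writing it down requires the general solution of the system. Alternatively, one can keep the Weyl calculus and quantize the Liouville operator itself [3]. Positivity is then lost, since only affine changes of variables take all Wigner functions to Wigner functions [4].

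Another line of work looks for a Lindblad equation [5] that reproduces the classical one semiclassically [6] or in the mean [7]. Chia, Mok, Kwek and Noh [8] constructed such a generator for every polynomial system in the plane. Li [9] gave a simpler leading-order construction, and pointed out that the existence of a trace-preserving semigroup on the full Hilbert space is a separate problem. These generators fix the drift, but the Wigner function does not in general evolve classically. Its approximation by a Fokker–Planck equation is studied in [10, 11]. The closest exact result is due to Layton, Sagawa and Funo [12]. For a particle in a potential, subject to diffusive and collisional noise, they found when the evolution preserves positivity of the Wigner function, in which case it is a classical jump-diffusion.

We start from an arbitrary vector field and allow any noise. The linear part of the field is absorbed into the star-product, as in [1]. The remainder is produced by small random jumps, each of which is both a classical Markov transition and a quantum channel. This gives an exactly classical, completely positive evolution in any number of degrees of freedom, with noise of order $\hbar$ (Propositions 1 and 2). No solution of the nonlinear system is needed, and the star-product may be kept stationary if desired. Proposition 3 extends the convergence to the attractor to general global attractors.

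We then prove lower bounds for all exactly classical quantizations. The noise can vanish, or be $o(\hbar)$, only in the linear situation of [1] (Proposition 4). For a bounded nonlinearity, a multiscale version of our construction attains the least possible noise up to a constant factor (Proposition 5).

Several tools are borrowed. The jumps are weak measurements followed by feedback, in the sense of [13]. Channels with nonnegative Wigner kernels are familiar from classical simulation [14]. The lower bounds begin by testing complete positivity on Weyl operators, as was done for linear maps in [15]. The last section applies the results to the damped pendulum and to polynomial systems, including the Lorenz system.

## 2. Stochastic formulation of nonlinear dynamical systems

Consider the system
$$\dot x=X(t,x)=A(t)x+J(t)+Y(t,x),\qquad x\in\mathbb R^d,\quad d=2n,\quad t\ge0, \tag{1}$$
with continuous $A$ and $J$. We assume that, for some integer $r\ge0$, the $x$-derivatives of $Y$ up to order $\nu=d+2+2r$ are continuous in $(t,x)$ and satisfy
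$$|\partial_x^\alpha Y(t,x)|\le\lambda(t)\langle x\rangle^r,\qquad|\alpha|\le\nu. \tag{2}$$
Here $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\lambda\geq 0$ is continuous. Every polynomial field is of this type.

Let $L_t$ be the affine flow of $\dot x=Ax+J$, and let $\Gamma(t)$ be its linear part. Following [1], fix a nondegenerate skew-symmetric matrix $\Pi_0$ and put
$$\Pi(t)=\Gamma(t)\Pi_0\Gamma(t)^{\mathrm t},\qquad\Omega=\Pi^{-1},\qquad\varepsilon(t)=\hbar\|\Pi(t)\|. \tag{3}$$
The splitting (1) is ours to choose. With $A=J=0$ the Poisson tensor is stationary. Any other nondegenerate $C^1$ family $\Pi(t)$ is obtained from $A=\frac12\dot\Pi\Omega$.

We call a Markov process $x_t$ a *stochastic model* of (1) if its generator is
$$\mathcal L_tf=X\cdot\nabla f+\tfrac12\Sigma_t^{ij}\partial_i\partial_jf+\int\big(f(x+y)-f(x)-y\cdot\nabla f\big)R_t(x,dy), \tag{4}$$
with a nonnegative matrix $\Sigma_t(x)$ and a nonnegative measure $R_t(x,\cdot)$. Its mean velocity is thus $X$. Its *noise* is
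$$D_t(x)=\operatorname{tr}\Sigma_t(x)+\int|y|^2R_t(x,dy),$$
which we require to be polynomially bounded in $x$.

The precise meaning of (4) is the following. Put
$$\chi_{s,t}(x,\xi)=\mathbb E\big[\exp\big(i\xi\cdot(L_sL_t^{-1}x_t-x)\big)\,\big|\,x_s=x\big].$$
As $t\downarrow s$, the quotient $(\chi_{s,t}-1)/(t-s)$ must converge to
$$\psi_s(x,\xi)=i\xi\cdot Y(s,x)-\tfrac12\xi\cdot\Sigma_s(x)\xi+\int(e^{i\xi\cdot y}-1-i\xi\cdot y)R_s(x,dy), \tag{5}$$
while staying bounded, for each $\xi$, by a polynomial in $|x|$.

We now construct a particular model. Fix a time, a length $\ell>0$ and a rate $\gamma>0$. Choose a smooth function $h\ge0$ supported in the unit ball, with $h(0)>0$. Define the windowed Fourier transform of $Y$ and a probability density $g$ by
$$\widehat Y(z,k)=\frac1{(2\pi)^d}\int Y(u)\,h\Big(\frac{u-z}\ell\Big)e^{-ik\cdot u}du,\qquad g(k)=\mathrm{const}\cdot\ell^d\langle\ell k\rangle^{-\nu-1}.$$
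To make a jump from $x$, draw $k$ with density $g$ and $\theta$ uniformly from $[0,2\pi)$. Then take three steps.

**(a)** Draw a sign $\sigma=\pm1$ together with a displacement $y_1$. For each $\sigma$, the two values $y_1=\pm\hbar\Pi k/2$ have probability $1/8$ each, and $y_1=0$ has probability $\frac14(1+\sigma\cos(k\cdot x+\theta))$.

**(b)** Draw independent standard Gaussian vectors $\zeta,\zeta'$, and set
$$y_2=-\frac{\hbar\Pi\zeta}{2\ell},\qquad z=x+y_1+\frac{y_2}2+\ell\zeta'.$$

**(c)** Set
$$y_3=\frac{4\sigma\,\mathrm{Re}\big(e^{-i\theta}\widehat Y(z,k)\big)}{\gamma\kappa\,g(k)},\qquad\kappa=\mathbb E\,h\Big(\zeta'+\frac{y_2}{2\ell}\Big)>0.$$

The jump is $y=y_1+y_2+y_3$, and we denote its law by $Q(x,dy)$.

Let us first estimate its size. Put
$$\|Y\|_{z,\ell}=\max_{|\alpha|\le\nu}\ \ell^{|\alpha|}\sup_{|u-z|\le\ell}|\partial^\alpha Y(u)|.$$
Integration by parts gives $|\widehat Y(z,k)|\le C\ell^d\langle\ell k\rangle^{-\nu}\|Y\|_{z,\ell}$. The number $\kappa$ is bounded below as long as $\varepsilon/\ell^2$ is bounded above. Hence
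$$|y|\le C\Big(\frac\varepsilon\ell\big(|\ell k|+|\zeta|\big)+\frac{\langle\ell k\rangle}{\gamma}\|Y\|_{z,\ell}\Big), \tag{6}$$
where $C$ depends only on $n$, $r$ and an upper bound for $\varepsilon/\ell^2$.

Next we compute the mean. By symmetry, $y_1$ and $y_2$ have mean zero. In $\mathbb Ey_3$, the contributions with $y_1\ne0$ cancel between the two signs $\sigma$. The contribution with $y_1=0$ carries the weight $\frac12\cos(k\cdot x+\theta)$. The average over $\theta$ of $\cos(k\cdot x+\theta)\,\mathrm{Re}(e^{-i\theta}\widehat Y)$ is $\frac12\mathrm{Re}(e^{ik\cdot x}\widehat Y)$. With $z=x+y_2/2+\ell\zeta'$, Fourier inversion therefore gives
$$\mathbb Ey=\frac1{\gamma\kappa}\,\mathbb E\int\mathrm{Re}\big(e^{ik\cdot x}\widehat Y(z,k)\big)dk=\frac{Y(x)}{\gamma\kappa}\,\mathbb E\,h\Big(\frac{x-z}\ell\Big)=\frac{Y(x)}\gamma. \tag{7}$$

Now take $\ell=1$ and $\gamma(t)=\lambda(t)/\varepsilon(t)$. Let $x_t$ follow the affine flow and jump according to $Q_t$ at the times of a Poisson process of intensity $\gamma(t)$. No jumps occur where $\lambda=0$. The intensity does not depend on $x$, so the process cannot explode.

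**Proposition 1.** *This process is a stochastic model of (1), with $\Sigma=0$, $R=\gamma Q$ and*
$$D_t(x)\le C\varepsilon(t)\lambda(t)\langle x\rangle^{2r}. \tag{8}$$
*The constant depends only on $n$, $r$ and an upper bound for $\varepsilon(t)$. If a solution of (1) exists on $[0,T]$, then, for $\hbar,\delta\le1$, the process with the same initial point deviates from it by more than $\delta$ on $[0,T]$ with probability $O(\hbar/\delta^2)$.*

**Proof.** The definition of $z$ gives $\langle z\rangle\le C\langle x\rangle\langle k\rangle\langle\zeta\rangle\langle\zeta'\rangle$. By (2) and (6), $|y|\le C\varepsilon(\langle k\rangle\langle z\rangle^r+|\zeta|)$. The moment $\mathbb E\langle k\rangle^{2+2r}$ is finite by the choice of $\nu$, and (8) follows.

We have $|\chi_{s,t}-1|\le2\int_s^t\gamma$, and two or more jumps occur in $[s,t]$ with probability $O((t-s)^2)$. The law $Q_t(x,\cdot)$ is weakly continuous in $(t,x)$ wherever $\gamma(t)>0$. Therefore $(\chi_{s,t}-1)/(t-s)$ tends to $\gamma(s)\int(e^{i\xi\cdot y}-1)Q_s(x,dy)$. By (7), this equals (5).

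For the last claim, stop the process when its distance from the solution first exceeds $1$. Up to that time,
$$M_t=x_t-x_0-\int_0^tX(s,x_s)\,ds \tag{9}$$
is a martingale, and $\mathbb E|M_t|^2=\mathbb E\int_0^tD_s(x_s)ds=O(\hbar)$. Gronwall's lemma bounds the deviation by $C\sup|M_t|$, and Doob's inequality finishes the proof. ∎

If $r\le1$, then $\mathcal L_t\langle x\rangle^2\le C\langle x\rangle^2$ on bounded time intervals. In this case $\mathbb E\langle x_t\rangle^2\le C\langle x_0\rangle^2$ on such intervals, and (9) is a square-integrable martingale without stopping.

## 3. Deformation quantization of stochastic models

Let $\ast_t$ be the Weyl–Moyal product associated with $\Pi(t)$. To discuss positivity, we represent it on $L^2(\mathbb R^n)$. Take the Schrödinger operators $\hat x_0$ with $[\hat x_0^i,\hat x_0^j]=i\hbar\Pi_0^{ij}$, and put
$$\hat x_t=L_t(\hat x_0),\qquad W_t(\xi)=e^{i\xi\cdot\hat x_t}.$$
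Dropping the index $t$, we have
$$W(\xi)W(\eta)=e^{-i\hbar\,\xi\cdot\Pi\eta/2}\,W(\xi+\eta), \tag{10}$$
which is the $\ast_t$-product of two exponentials.

The Wigner function $w$ of a trace-class operator $\rho$ at time $t$ is defined by $\int e^{i\xi\cdot x}w(x)dx=\mathrm{Tr}\,\rho W_t(\xi)$. We call $\rho$ *regular* if $w$ is integrable. Regular states are dense among all states in the trace norm. If $\rho$ is constant in time, its Wigner function is carried along by $L_t$. This is the quantization of [1], where $w$ is denoted by $\phi_t$.

We call a stochastic model an *exact quantization* of (1) if its transitions are quantum channels. That is, for all $s\le t$ there is a completely positive trace-preserving map $\Phi_{s,t}$ with the following property. If a regular $\rho$ has Wigner function $w$ at time $s$, then $\Phi_{s,t}\rho$ has Wigner function $\int w(x)P_{s,t}(x,\cdot)\,dx$ at time $t$, where $P_{s,t}$ is the transition kernel of the process.

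All our computations use one rule. Applying (10) twice, we find
$$\mathrm{Tr}\big[W(\xi)\,W(a)\rho W(b)^\dagger\big]=\int w(x)\,e^{i(a-b)\cdot(x+y/2)}e^{i\xi\cdot(x+y)}dx,\qquad y=-\tfrac\hbar2\Pi(a+b). \tag{11}$$
Thus the map $\rho\mapsto W(a)\rho W(b)^\dagger$ multiplies $w(x)$ by $e^{i(a-b)\cdot(x+y/2)}$ and then moves $x$ to $x+y$. We use this rule to realize each of the three steps of Section 2.

For step (a), put $U=e^{i\theta/2}W(k/2)$ and $K_\sigma=\frac12(U+\sigma U^\dagger)$, and define
$$I_\sigma\rho=\tfrac12K_\sigma\rho K_\sigma^\dagger+\tfrac14\rho=\tfrac18\big(U\rho U^\dagger+U^\dagger\rho U\big)+\tfrac\sigma8\big(U\rho U+U^\dagger\rho U^\dagger\big)+\tfrac14\rho.$$
The first expression shows that $I_\sigma$ is completely positive. In the second, the first two terms shift $w$ by $\mp\hbar\Pi k/2$ with weight $1/8$ each. The remaining terms multiply $w$ by $\frac14(1+\sigma\cos(k\cdot x+\theta))$. These are the probabilities of step (a).

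For step (b), put
$$E_z=\mathrm{const}\int e^{-\ell^2|a|^2-ia\cdot z}\,W(a)\,da.$$
In $E_z\rho E_z^\dagger$, use the variables $m=(a+b)/2$ and $a-b$, and integrate over $a-b$. By (11), the point $x$ moves by $y=-\hbar\Pi m$ with weight proportional to
$$e^{-2\ell^2|m|^2}\,e^{-|x+y/2-z|^2/2\ell^2}\,dm.$$
For a suitable constant in $E_z$, this is the joint density of $m=\zeta/2\ell$ and $z$ in step (b).

Step (c) is conjugation by the unitary operator $W_3=W(-\Omega y_3/\hbar)$, which depends on $k,\theta,\sigma$ and $z$.

Combining the steps, we obtain
$$\Phi_t\rho=\int g(k)\,dk\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_\sigma\int dz\;W_3E_z(I_\sigma\rho)E_z^\dagger W_3^\dagger. \tag{12}$$
This map has Kraus form and acts on integrable Wigner functions by the jump law $Q_t$. In particular, it preserves the trace of regular states. By density, every truncation of (12) is trace nonincreasing. By monotone convergence, $\Phi_t$ is then a completely positive trace-preserving map on the whole trace class.

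The quantum equation of motion is
$$\dot\rho=\gamma(t)\,(\Phi_t\rho-\rho). \tag{13}$$
Its solution is the average of $\Phi_{t_j}\cdots\Phi_{t_1}\rho_0$ over the Poisson times $t_1<\dots<t_j\le t$. It is therefore completely positive and trace preserving. Between the Poisson times the Wigner function follows the affine flow, and at these times it jumps according to $Q$. We have proved our existence result.

**Proposition 2.** *For every $\hbar>0$, every system (1) satisfying (2) has an exact quantization with noise bounded by (8). It is given by (13), and the Wigner function of any regular state evolves according to*
$$w_t=\int w_0(x)P_{0,t}(x,\cdot)\,dx. \tag{14}$$
*For $Y=0$ and $\lambda=0$ this is the quantization of [1]. For autonomous $X$, the choice $A=J=0$ with constant $\lambda$ gives a norm-continuous Lindblad semigroup with a stationary star-product.*

If $r\le1$ and $\int\langle x\rangle^2|w_0|<\infty$, then (9) and (14) give the Ehrenfest equation
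$$\frac d{dt}\int x\,w_t\,dx=\int X\,w_t\,dx$$
at all times. For $r>1$, formula (7) gives this identity for the generator applied to a Wigner function of Schwartz class. We do not claim that moments remain finite at later times in that case.

We turn to the long-time behaviour. Let $X$ be autonomous and globally Lipschitz, with flow $\varphi_t$. Suppose that it is dissipative in the sense that
$$x\cdot X(x)\le-\beta|x|^2\quad\text{for }|x|\ge R_0,\qquad\beta>0. \tag{15}$$
Every trajectory then enters the ball $B_{R_0}=\{|x|\le R_0\}$ and stays there. The global attractor is the compact set $\mathcal A=\bigcap_{t\ge0}\varphi_t(B_{R_0})$. We assume (2) with $r=1$ and constant $\lambda$. This holds for all constant $A$ and $J$ if the derivatives of $X$ of orders $1,\dots,d+4$ are continuous and bounded.

**Proposition 3.** *There is $\varepsilon_0>0$, and for each open neighbourhood $\mathcal U$ of $\mathcal A$ a constant $C_{\mathcal U}$, with the following property. If $\varepsilon_\infty=\limsup_{t\to\infty}\varepsilon(t)<\varepsilon_0$, then every regular state evolving by (13) satisfies*
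$$\limsup_{t\to\infty}\int_{\mathbb R^d\setminus\mathcal U}|w_t|\,dx\le C_{\mathcal U}\,\varepsilon_\infty\int|w_0|\,dx.$$

**Proof.** Let $V(x)=\mathrm{dist}(x,B_{R_0})^2$. Its gradient is $2$-Lipschitz, and (15) gives $X\cdot\nabla V\le-2\beta V$. When $\varepsilon(t)\le1$, the bound (8) yields
$$\mathcal L_tV\le-2\beta V+D_t\le-2\beta V+C_1\varepsilon(t)(1+V).$$
Put $\varepsilon_0=\min(1,\beta/C_1)$ and take $\varepsilon'\in(\varepsilon_\infty,\varepsilon_0)$. For large $t$ we have $\mathcal L_tV\le-\beta V+C_1\varepsilon'$. Second moments are finite at finite times, so for every initial point
$$\limsup_{t\to\infty}\mathbb EV(x_t)\le C_1\varepsilon'/\beta.$$

Choose $T$ and $\delta>0$ such that $\varphi_T(B_{R_0+1})$ lies at distance greater than $\delta$ from the complement of $\mathcal U$. Apply Gronwall's lemma and Doob's inequality to (9) on $[t,t+T]$. For large $t$, this gives
$$\mathbb E|x_{t+T}-\varphi_T(x_t)|^2\le C\int_t^{t+T}\mathbb ED_s(x_s)\,ds\le C'\varepsilon'.$$
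If $x_{t+T}\notin\mathcal U$, then either $V(x_t)>1$ or $|x_{t+T}-\varphi_T(x_t)|>\delta$. By Chebyshev's inequality, $\limsup\mathbb P(x_t\notin\mathcal U)\le C_{\mathcal U}\varepsilon'$, with a constant independent of the initial point. Integrate against $|w_0|$, use (14) and Fatou's lemma, and let $\varepsilon'\downarrow\varepsilon_\infty$. ∎

With a stationary star-product, the mass left outside $\mathcal U$ is thus $O(\hbar)$. If all eigenvalues of a constant $A$ have negative real parts, then $\varepsilon_\infty=0$, and the Wigner function concentrates on $\mathcal A$ at any fixed $\hbar$. When $\mathcal A$ is a point, the limit is a $\delta$-function, as in Proposition 2 of [1].

## 4. Minimal noise of exact quantizations

Consider now an arbitrary exact quantization. Fix a time $s$ and omit it from the notation. Let $G$ be the Wigner function of a centred Gaussian state $\rho$. A bar over $\psi,Y,D,\Sigma$ or $R$ denotes convolution with $G$ in the variable $x$. Complex conjugation is denoted by a star. Define
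$$\Psi(u,v)=\bar\psi\Big(\frac{u+v}2,\frac{\Omega(u-v)}\hbar\Big).$$
This kernel is continuous, polynomially bounded and Hermitian, and it vanishes on the diagonal.

**Lemma.** *For any points $u_j$ and complex numbers $c_j$ with $\sum c_j=0$, one has $\sum_{j,l} c_jc_l^*\,\Psi(u_j,u_l)\ge0$.*

**Proof.** Write $W=W_s$ and consider
$$F(a,b)=\mathrm{Tr}\big[W(a)^\dagger\,\Phi_{s,t}\big(W(a)\rho W(b)^\dagger\big)\,W(b)\big].$$
If $K_\alpha$ are Kraus operators of $\Phi_{s,t}$, then
$$\sum_{j,l} c_jc_l^*F(a_j,a_l)=\sum_\alpha\mathrm{Tr}\,T_\alpha\rho T_\alpha^\dagger\ge0,\qquad T_\alpha=\sum_jc_jW(a_j)^\dagger K_\alpha W(a_j).$$

Put $x_0=-\hbar\Pi(a+b)/2$. By (11), the operator $W(a)\rho W(b)^\dagger$ has Wigner function $G(x-x_0)e^{i(a-b)\cdot(x-x_0/2)}$. By (10), $W(b)W(a)^\dagger=e^{i(a-b)\cdot x_0/2}W(b-a)$. Since $\hat x_s=L_sL_t^{-1}(\hat x_t)$, exactness means that
$$\mathrm{Tr}[W(\xi)\Phi_{s,t}\rho']=\int w'(x)e^{i\xi\cdot x}\chi_{s,t}(x,\xi)\,dx$$
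for every regular $\rho'$ with Wigner function $w'$. The phases cancel, and we obtain
$$F(a,b)=\int G(x-x_0)\,\chi_{s,t}(x,b-a)\,dx.$$
Set $a=-\Omega u/\hbar$ and $b=-\Omega v/\hbar$. Since $\sum c_j=0$, we may replace $F$ by $(F-1)/(t-s)$ in the inequality. Letting $t\downarrow s$ proves the lemma, by dominated convergence. ∎

Three points already suffice to exclude noiseless nonlinear evolution. We call $Y$ *affine Hamiltonian* if $Y=\Pi\nabla H$ for a polynomial $H$ of degree at most two.

**Proposition 4.** *Let $x_1,x_2,x_3$ be any points, and put $\xi_j=\Omega(x_{j+2}-x_{j+1})$, with indices taken modulo $3$. Every exact quantization satisfies*
$$\frac{\sqrt3}2\,\hbar\,\Big|\sum_j\xi_j\cdot\bar Y(x_j)\Big|\le\sum_j|\xi_j|^2\bar D(x_j). \tag{16}$$
*If $D=0$, then $Y$ is affine Hamiltonian. The same conclusion holds if a family of exact quantizations satisfies $D\le o(\hbar)\langle x\rangle^{r'}$ as $\hbar\to0$, for some fixed $r'$.*

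**Proof.** Choose $u_1,u_2,u_3$ such that $x_j=(u_j+u_{j+1})/2$. Then $\Psi(u_j,u_{j+1})=\bar\psi(x_j,2\xi_j/\hbar)$. Formula (5) gives $|\psi(x,\xi)-i\xi\cdot Y(x)|\le\frac12|\xi|^2D(x)$, so
$$\Big|\Psi(u_j,u_{j+1})-\frac{2i}\hbar\,\xi_j\cdot\bar Y(x_j)\Big|\le\frac2{\hbar^2}|\xi_j|^2\bar D(x_j).$$
The lemma with $c_j=e^{\pm2\pi ij/3}$ gives $\mathrm{Re}\big(e^{\mp2\pi i/3}\sum_j\Psi(u_j,u_{j+1})\big)\ge0$. The two signs together yield (16).

If $D=0$, the sum on the left of (16) vanishes for all triples. Put $x_3=0$ and $f(x)=\Omega^{\mathrm t}(\bar Y(x)-\bar Y(0))$. We obtain $x_1\cdot f(x_2)=x_2\cdot f(x_1)$, so $f$ is linear and symmetric. Hence $\bar Y$ is affine Hamiltonian. Convolution with $G$ is injective on tempered functions and fixes affine functions, so $Y=\bar Y$.

For the last claim, take $G$ with covariance proportional to $\hbar$. Divide (16) by $\hbar$, let $\hbar\to0$, and apply the same argument to $Y$. ∎

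An affine Hamiltonian $Y$ can be absorbed into $A$ and $J$ without changing $\Pi(t)$. So the systems of [1] are precisely those that have a noiseless exact quantization with Weyl–Moyal products. In particular, an exact quantization of a nonlinear Hamiltonian system must have noise. This is the price of an exactly classical evolution.

We now determine the necessary amount. Let $Y$ be independent of time and satisfy (2) with $r=0$. We work at $s=0$, in coordinates where $\Pi_0$ is the standard symplectic matrix, so that $\varepsilon=\hbar$. Other instants reduce to this one by a linear change of variables. Put
$$\Theta(\tau)=\sup_xR(x,\{|y|>\tau\}),\qquad N=\sup_x\operatorname{tr}\Sigma(x)+\int_0^\infty2\tau\,\Theta(\tau)\,d\tau.$$
We call $N$ the *uniform noise*. It satisfies $N\ge\sup D$, with equality when the distribution of jump lengths does not depend on $x$. Let $N_{\min}$ be its infimum over all exact quantizations.

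Fix a smooth radial cutoff $\vartheta$ with values in $[0,1]$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $S_j$ be the Fourier multiplier $\vartheta(2^{-j}k)$, and put $\Delta_j=S_j-S_{j-1}$ for $j\in\mathbb Z$. We use Bernstein's inequalities in the supremum norm [16]:
$$\|\partial^\alpha S_jf\|\le C2^{j|\alpha|}\|f\|,\qquad\|\partial^\alpha\Delta_jf\|\le C2^{j|\alpha|}\|\Delta_jf\|,\qquad\|\Delta_jf\|\le C2^{-j\nu}\|\nabla^\nu f\|.$$
Let $j_0$ be the largest integer with $2^{j_0}\le\hbar^{-1/2}$, and define
$$\|Y\|_\hbar=\sum_{j\le j_0}2^j\|\Delta_jY\|_\infty.$$
As $\hbar\to0$, this quantity increases to the Besov seminorm $\|Y\|_{\dot B^1_{\infty,1}}$.

**Proposition 5.** *There are constants $c,C>0$, depending only on $n$ and the fixed cutoffs, such that for every $\hbar>0$*
$$c\hbar\|Y\|_\hbar\le N_{\min}\le C\hbar\|Y\|_\hbar+C\hbar^{n+3/2}\|\nabla^{2n+2}Y\|_\infty. \tag{17}$$
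*Moreover, every exact quantization satisfies $\sup D\ge c\hbar\,2^j\|\Delta_jY\|_\infty$ for all $j\le j_0$.*

**Proof.** *The upper bound.* Apply the construction of Section 2 to a bounded field $Y'$, with a length $\ell\ge\sqrt\hbar$ and the rate $\gamma=\lambda_\ell\ell/\varepsilon$, where $\lambda_\ell=\sup_z\|Y'\|_{z,\ell}$. At $s=0$, the estimate (6) gives $|y|\le C(\hbar/\ell)(\langle\ell k\rangle+|\zeta|)$. The law of the right-hand side does not depend on $x$, so
$$N\le C\hbar\lambda_\ell/\ell. \tag{18}$$
If $Y$ is a finite sum of such fields, we add the corresponding generators (13). The result is an exact quantization, and $N$ is subadditive.

For a large integer $j_1$, write
$$Y=S_{-j_1}Y+\sum_{-j_1<j\le j_0}\Delta_jY+(1-S_{j_0})Y.$$
We estimate the three kinds of terms by Bernstein's inequalities and (18).

- For $S_{-j_1}Y$, take $\ell=2^{j_1}$. The contribution is at most $C\hbar2^{-j_1}\|Y\|_\infty$.
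- For $\Delta_jY$, take $\ell=2^{-j}$. The contribution is at most $C\hbar2^j\|\Delta_jY\|_\infty$.
- For $(1-S_{j_0})Y$, take $\ell=2^{-j_0}<2\sqrt\hbar$. Then $\lambda_\ell\le C\ell^\nu\|\nabla^\nu Y\|_\infty$. For derivatives of order less than $\nu$, this follows by summing over $j>j_0$; for order $\nu$, it follows from the boundedness of $S_{j_0}$. Since $\nu=2n+2$, the contribution is the last term of (17).

Letting $j_1\to\infty$ proves the upper bound.

*The lower bound.* Let $G$ be the coherent state with covariance $\hbar/2$. The main step is to show that the component of the drift at wave number $2^j$ is controlled by the long jumps:
$$\|\Delta_j\bar Y\|_\infty\le C\sup_x\int_{|y|>\tau_j}|y|\,R(x,dy),\qquad\tau_j=2^{j-4}\hbar. \tag{19}$$

Introduce the variable $m=\Omega^{\mathrm t}y/\hbar$, so that $|m|=|y|/\hbar$. Let $Z$, $\Sigma'$ and $\mu$ be $\bar Y$, $\bar\Sigma$ and $\bar R$ expressed in this variable. For a function $f(m)$, put
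$$\mathcal M_xf=Z(x)\cdot\nabla f(0)+\tfrac12\Sigma'^{\,ij}(x)\partial_i\partial_jf(0)+\int\big(f(m)-f(0)-m\cdot\nabla f(0)\big)\mu(x,dm).$$
Then $\Psi(x+\frac\eta2,x-\frac\eta2)=\mathcal M_x(e^{i\eta\cdot m})$. For a Schwartz function $B(u,v)$, define
$$B^\sharp(x,m)=\int B\big(x+\tfrac\eta2,x-\tfrac\eta2\big)e^{i\eta\cdot m}d\eta,\qquad\widetilde B(a,b)=\iint B(u,v)e^{i(a\cdot u-b\cdot v)}du\,dv.$$
The map $B\mapsto B^\sharp$ is a bijection of the Schwartz space, and
$$\iint B\Psi\,du\,dv=\int\mathcal M_xB^\sharp(x,\cdot)\,dx,\qquad\int B^\sharp(x,m)e^{-ik\cdot x}dx=\widetilde B\big(m-\tfrac k2,m+\tfrac k2\big). \tag{20}$$
By the lemma and approximation by finite sums, the form
$$(f,f')=\iint f(u)f'(v)^*\,\Psi(u,v)\,du\,dv$$
is nonnegative on Schwartz functions with zero integral.

We first prove (19) for $j=0$. Put $\mu_0=\sup_x\mu(x,\{|m|>1/16\})$. Suppose that $\tilde f(a)=\int f(u)e^{ia\cdot u}du$ is supported in a closed ball contained in $\{|a|>1/16\}$. For $B=f\otimes f^*$, the second identity in (20) and convexity show that $B^\sharp(x,m)=0$ whenever $m$ lies outside this ball. Only the jump term of $\mathcal M_x$ survives, so
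$$(f,f)=\iint B^\sharp(x,m)\,\mu(x,dm)\,dx\le C_f\,\mu_0.$$
The same bound holds for all translates $f_u=f(\cdot-u)$.

Cover the shell $1/8\le|a|\le9/8$ by finitely many such balls. Using a partition of unity, form a sum $f$ of such functions with $\tilde f=1$ on the shell. The triangle and Cauchy–Schwarz inequalities for the form give $|(f_u,f_v)|\le C\mu_0$ for all $u,v$. If $\widetilde B$ is supported where both of its arguments lie in the shell, then $B=\iint B(u,v)\,f_u\otimes f_v^*\,du\,dv$. Consequently
$$\Big|\iint B\Psi\,du\,dv\Big|\le C\mu_0\|B\|_{L^1}. \tag{21}$$

Let $\phi$ be the convolution kernel of $\Delta_0$. Choose $B$ such that
$$B^\sharp(x,m)=\phi(x_0-x)\,m_l\,\vartheta(16m),$$
where $m_l$ is a component of $m$. In (20) we then have $|m|\le1/8$ and $1/2\le|k|\le2$, so both vectors $m\pm k/2$ lie in the shell. Thus (21) applies, and $\|B\|_{L^1}$ does not depend on $x_0$. On the other hand,
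$$\mathcal M_x\big(m_l\vartheta(16m)\big)=Z_l(x)-\int m_l\big(1-\vartheta(16m)\big)\mu(x,dm).$$
It follows that
$$\|\Delta_0Z\|_\infty\le C\sup_x\int_{|m|>1/16}|m|\,\mu(x,dm).$$
Convolution with $G$ does not increase the supremum, so this gives (19) for $j=0$. The kernel $\Psi(2^{-j}u,2^{-j}v)$ has the same structure and positivity as $\Psi$, with $x$ replaced by $2^{-j}x$ and $m$ rescaled by $2^{-j}$. Applying the argument to it gives (19) for every $j$, with the same constant.

For $j\le j_0$, the multiplier $e^{\hbar|k|^2/4}\vartheta(2^{-j-1}k)$ takes $\Delta_j\bar Y$ to $\Delta_jY$. Its kernel is bounded in $L^1$ uniformly in $j$ and $\hbar$, because $\hbar4^j\le1$. We may therefore drop the bar in (19) for these $j$. The supremum in (19) is at most $\sup D/\tau_j$, which proves the last claim of the proposition. Finally,
$$\hbar\|Y\|_\hbar\le C\sum_j\Big(\tau_j^2\,\Theta(\tau_j)+\tau_j\int_{\tau_j}^\infty\Theta(\tau)\,d\tau\Big)\le C\Big(\frac43N+N\Big).$$
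Here we used $\int_{\tau_j/2}^{\tau_j}2\tau\Theta\,d\tau\ge\frac34\tau_j^2\Theta(\tau_j)$ and $\sum_{\tau_j<\tau}\tau_j\le2\tau$. ∎

As $\hbar\to0$, the ratio $N_{\min}/\hbar$ is thus comparable to $\|Y\|_{\dot B^1_{\infty,1}}$. For the smaller quantity $\sup D$, our lower and upper bounds involve $\dot B^1_{\infty,\infty}$ and $\dot B^1_{\infty,1}$ respectively, and we do not close this gap. Inequality (19) also explains why jumps are needed. If $R=0$, it forces all $\Delta_j\bar Y$ to vanish, so a bounded $Y$ must be constant.

## 5. Examples

The first example has a single nonlinear Fourier mode, and the bounds can be made numerical. The second concerns polynomial fields in any dimension.

### 5.1 Damped pendulum

Consider the system
$$\dot q=p,\qquad\dot p=-2\alpha p-\omega^2\sin q.$$
Take $Y=(0,-\omega^2\sin q)$, and put the remaining terms into $A$. Since $\det\Gamma(t)=e^{-2\alpha t}$, we have $[\hat q_t,\hat p_t]=i\varepsilon$ with $\varepsilon=\hbar e^{-2\alpha t}$.

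Here the general construction can be replaced by a simpler Lindblad equation, of the collisional type studied in [12]:
$$\dot\rho=\frac{i\omega^2}\varepsilon[\cos\hat q_t,\rho]+\frac{\omega^2}\varepsilon\Big(e^{i\hat q_t/2}\rho\,e^{-i\hat q_t/2}+e^{-i\hat q_t/2}\rho\,e^{i\hat q_t/2}-2\rho\Big).$$
By (11), the momentum jumps by $\pm\varepsilon/2$ at the nonnegative rates $(\omega^2/\varepsilon)(1\mp\sin q)$. The mean force is $-\omega^2\sin q$, and the noise is $D=N=\omega^2\varepsilon/2$. The mean of the energy $H=\frac12p^2+\omega^2(1-\cos q)$ obeys
$$\frac d{dt}\langle H\rangle=-2\alpha\langle p^2\rangle+\frac{\hbar\omega^2}4e^{-2\alpha t},$$
so the quantum correction to the classical energy balance decays exponentially.

No exact quantization with this star-product does much better. Apply (16) to the points with $p=0$ and $q=\frac\pi2-\frac{2\pi}3,\ \frac\pi2,\ \frac\pi2+\frac{2\pi}3$. Squeeze $G$ in the $q$ direction, so that $\bar Y\to Y$. The sum on the left of (16) then tends in absolute value to $2\pi\omega^2\hbar/\varepsilon$, while $\sum|\xi_j|^2=\frac83\pi^2\hbar^2/\varepsilon^2$. Hence, for every $\hbar$ and at every time,
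$$\frac{3\sqrt3}{8\pi}\,\omega^2\varepsilon\le\inf\,\sup_xD(x)\le\frac12\,\omega^2\varepsilon,$$
where the infimum is over all exact quantizations.

### 5.2 Polynomial systems

Let $X$ be an autonomous polynomial field on $\mathbb R^{2n}$, and take $A=J=0$. Proposition 2 gives a trace-preserving Lindblad semigroup on all of $L^2(\mathbb R^n)$. Its generator satisfies the Ehrenfest relation with Weyl ordering on Wigner functions of Schwartz class. Any other Hermitian ordering is the Weyl ordering of another polynomial, so it can be realized as well. This extends the generator-level result of [8] to any number of degrees of freedom, with a bounded generator and an exactly classical evolution of the Wigner function.

As a concrete case, take the Lorenz system with positive parameters $a,b,c$. Shift its third coordinate by $a+c$ and add one decaying coordinate:
$$\dot x_1=a(x_2-x_1),\quad\dot x_2=-ax_1-x_2-x_1x_3,\quad\dot x_3=x_1x_2-bx_3-b(a+c),\quad\dot x_4=-x_4.$$
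Then
$$x\cdot X=-ax_1^2-x_2^2-bx_3^2-x_4^2-b(a+c)x_3,$$
so (15) holds for some $\beta$ and $R_0$. Outside $B_{R_0}$, interpolate smoothly and convexly between $X$ and $-\beta x$, so that the field is linear at infinity. This preserves (15) and changes neither the attractor nor the motion in $B_{R_0}$. Proposition 3 applies to the modified field.

With the stationary star-product and small $\hbar$, all but $O(\hbar)\int|w_0|$ of the Wigner function eventually lies in any prescribed neighbourhood of the global attractor of the Lorenz system. With $A=-\beta\cdot1$, the mass outside that neighbourhood tends to zero for every fixed $\hbar$.
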